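# The norm of a sparse random matrix without counting walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benaych-Georges, Bordenave and Knowles on the norm of a sparse Hermitian random matrix with independent entries. We obtain the same error terms, in a larger range of parameters. The proof uses no nonbacktracking matrix, no Ihara–Bass formula and no moment method. It consists of (i) the elementary bound on the norm of a weighted tree, applied to the edge sets that index the Hoeffding decomposition of the probability space, and (ii) a conjugation by a weight that suppresses edge sets with many edges or many cycles.

## 1. Introduction

This paper concerns the norm of a Hermitian random matrix $H$ whose entries are independent, centred and bounded. The basic example is $H=(A-\mathbb EA)/\sqrt d$, where $A$ is the adjacency matrix of the Erdős–Rényi graph $G(n,d/n)$. In that case $\|H\|$ controls every eigenvalue of $A$ except the largest.

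The moment method of Füredi and Komlós [9], as refined by Vu [16], gives $\|H\|\le 2+o(1)$ for $d\gg(\log n)^4$. Benaych-Georges, Bordenave and Knowles [6] reached the optimal condition $d\gg\log n$. Their main theorem, [6, Theorem 2.7], allows inhomogeneous variances and has the correct order also for $d\ll\log n$. It moreover bounds $\mathbb E\|H\|$ by twice the expected largest row norm, with relative error $O(d^{-1/2})$. Their proof passes to the nonbacktracking matrix through an Ihara–Bass formula, estimates high moments of that matrix by enumerating walks on reduced multigraphs, and concludes with Talagrand's concentration inequality.

Our starting point is the classical argument for trees. Let $D$ be the diagonal matrix of squared row norms of $H$. If $H$ is supported on a rooted tree, then $H=T+T^*$, where $T$ moves from a vertex to its children. No vertex has two parents, so $T^*T\preceq D$, and $\|H\|$ is at most twice the largest row norm. We make this argument work for a random matrix in two steps.

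1. We let $H$ act on *random* vectors. The Hoeffding decomposition splits such a vector into orthogonal pieces indexed by sets of edges $F$. We choose parents separately in each $F$. The tree argument then applies, with an error controlled by the numbers of edges and cycles of $F$ (Proposition 4.2).
2. We conjugate by a weight that decays exponentially in these two numbers (Proposition 5.1). Testing the resulting inequality on a single vector bounds the probability of a large eigenvalue.

Several other approaches are known. The comparison method of [4, 12] gives the leading constant $2$, with weaker error terms, as discussed in [6, Section 1]. The outliers of homogeneous matrices at $d\asymp\log n$ are located in [2], which relies on [6], and in [15], by a moment method. The zero-freeness method of [13] avoids high traces, but for Hermitian matrices it passes through the nonbacktracking matrix and loses a constant factor.

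The works closest in method are [3, 5, 10]. They regard a random matrix as a multiplication operator, split it into raising and lowering parts, and so bound its moments. That viewpoint is due to them and their predecessors; to our knowledge, they do not obtain the theorem of [6]. Conjugation by an exponential weight is the method of Combes–Thomas [8] and Agmon [1]. The matrix $a+D/a-H$ that we study is a form of the Bethe Hessian [14], and the inequality $H\preceq 1+D+o(1)$ was deduced from the nonbacktracking estimates of [6] in [2, Proposition 6.1]. The principle that each cycle costs a power of $n$ also underlies the walk count in [6].

The contributions of this paper are the following.

1. The choice of parents inside the Hoeffding decomposition, which produces the constant $2$ and the *random* row norms in one line.
2. A proof of all assertions of [6, Theorem 2.7]. The only probabilistic inequality quoted is that of Efron and Stein.
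3. A larger range of validity. For $G(n,d/n)$ the error terms of [6] are obtained for $d\le n^{1/2-\varepsilon}$ instead of $d\le n^{1/5}$.

The results of [6] on nonbacktracking matrices and on non-Hermitian matrices are neither used nor reproved here.

## 2. Main results

For a Hermitian $n\times n$ matrix $H$, we write $\|H\|$ for its operator norm and $\lambda_{\max}(H)$ for its largest eigenvalue. We set
$$
D:=\operatorname{diag}\Big(\sum_j|H_{ij}|^2\Big)_{i=1}^n,\qquad R:=\|H\|_{2\to\infty}=\max_i\sqrt{D_{ii}} .
$$
The letter $C$ denotes a universal constant, which may change from line to line.

**Assumption 2.1.** The matrix $H\in M_n(\mathbb C)$ is Hermitian, and the variables $(H_{ij})_{i\le j}$ are independent and centred. Their variances $s_{ij}:=\mathbb E|H_{ij}|^2$ and the parameters $q>0$, $\kappa\ge1$ satisfy
$$
\max_i\sum_j s_{ij}\le1,\qquad \max_{i,j}s_{ij}\le\frac\kappa n,\qquad \max_{i,j}|H_{ij}|\le\frac1q\quad\text{a.s.}
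$$

Our aim is to prove the following result.

**Theorem 2.2** ([6, Theorem 2.7]). *Let $H$ satisfy Assumption 2.1 with $1\vee q\le n^{1/10}\kappa^{-1/9}$, and put $\eta:=\sqrt{\log n}/q$. Then*
$$
\mathbb E\|H\|\le 2+C\frac{\eta}{\sqrt{1\vee\log\eta}}\le 2+C\frac{\sqrt{\log n}}q. \tag{2.1}
$$
*If also $q\ge2$ and $\max_i\sum_js_{ij}=1$, then*
$$
\mathbb E\|H\|\le\Big(2+\frac Cq\Big)\,\mathbb E\|H\|_{2\to\infty}. \tag{2.2}
$$

We derive it from a comparison of $H$ with $D$.

**Theorem 2.3.** *Let $H$ satisfy Assumption 2.1 and have zero diagonal. Suppose that $q\ge1$ and*
$$
K:=\Big(\frac{n}{\kappa q^4}\Big)^{1/4}>1 .
$$
*Then for all $a\ge1/q$ and $t\ge0$,*
$$
\mathbb P\Big(\lambda_{\max}(H-D/a)\ge a+\frac{3+t}q\Big)\le nK^{-t/9}.
$$

**Corollary 2.4.** *Let $H$ satisfy Assumption 2.1 with $(1\vee q)^4\kappa\le n^{1-\delta}$ for some $\delta\in(0,1]$. Then*
$$
\mathbb E\|H\|\le2\sqrt{\mathbb ER^2}+\frac C{\delta q}. \tag{2.3}
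$$

**Remark 2.5.** The hypothesis of Theorem 2.2 reads $(1\vee q)^9\kappa\le n^{9/10}$, so it implies that of Corollary 2.4 with $\delta=1/10$. We use it in no other way. Hence Theorem 2.2 holds whenever $(1\vee q)^4\kappa\le n^{1-\delta}$, with $C$ replaced by $C/\delta$.

**2.1. Overview of proofs.** Section 4 contains the tree argument. Section 5.1 introduces the weight, and Section 5.2 completes the proof of Theorem 2.3. Section 5.3 integrates the tail bound to obtain Corollary 2.4. Section 5.4 deduces Theorem 2.2 from two standard estimates on $R$.

## 3. Application to inhomogeneous Erdős–Rényi graphs

Let $A$ be the adjacency matrix of a random graph on $n$ vertices whose edges $\{i,j\}$ appear independently with probabilities $p_{ij}$. Let $d:=\max_i\sum_jp_{ij}$. The matrix $(A-\mathbb EA)/\sqrt d$ satisfies Assumption 2.1 with $q=\sqrt d$ and $\kappa=n\max_{i,j}p_{ij}/d$. Remark 2.5 therefore gives the following.

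**Theorem 3.1.** *If $d\ge1$ and $d\max_{i,j}p_{ij}\le n^{-\delta}$ with $\delta\in(0,1]$, then*
$$
\mathbb E\|A-\mathbb EA\|\le2\sqrt d+\frac C\delta\sqrt{\frac{\log n}{1\vee\log\big(\frac{\log n}d\big)}} .
$$

In [6, Theorem 3.2] this bound is obtained for $d^{7/2}\max_{i,j}p_{ij}\le n^{-1/10}$.

## 4. Comparison of $H$ and $D$ on random vectors

Until the end of Section 5.2 we work under the hypotheses of Theorem 2.3.

We may assume that each entry takes finitely many values. Indeed, partition the disc of radius $1/q$ into finitely many cells of diameter at most $\varepsilon$, and replace each $H_{ij}$, $i<j$, by its conditional expectation given its cell. This preserves the hypotheses and moves each entry by at most $\varepsilon$. The bound of Theorem 2.3 is continuous in $t$, so it passes to the limit $\varepsilon\to0$. Thus the probability space $\Omega$ is a finite product, and all spaces below are finite-dimensional.

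### 4.1. The Hoeffding decomposition

An *edge* is an unordered pair $e=ij$ of distinct indices, and $H_e$ denotes the corresponding upper triangular entry. We regard a set of edges $F$ as a graph whose vertex set $V(F)$ consists of the endpoints of these edges. We write $F+e:=F\cup\{e\}$.

The *genus* $g(F)$ is the number of edges of $F$ outside a spanning forest. Adding an edge to $F$ raises the genus by $0$ or $1$. It can raise it only if both endpoints already lie in $V(F)$.

Let $\mathbb E_e$ denote averaging over $H_e$. These operators are commuting orthogonal projections of $L^2(\Omega)$. Hence every $f\in L^2(\Omega)$ has the orthogonal decomposition [11]
$$
f=\sum_Ff^F,\qquad f^F:=\prod_{e\in F}(1-\mathbb E_e)\prod_{e\notin F}\mathbb E_e\,f .
$$
A real function $u$ of edge sets acts as the self-adjoint operator $uf:=\sum_Fu(F)f^F$.

We apply these definitions coordinatewise in $\mathcal H:=L^2(\Omega;\mathbb C^n)$, with inner product $\langle\phi,\psi\rangle=\mathbb E\sum_i\overline{\phi_i}\psi_i$. Random matrices act on $\mathcal H$ by multiplication. For random scalars and random vectors, $\|\cdot\|$ is the $L^2$ norm.

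Let $X$ be a function of the single entry $H_e$, and let $f,h\in L^2(\Omega)$. Multiplication by $X$ commutes with $\mathbb E_{e'}$ for $e'\ne e$, so
$$
\langle h^{F'},Xf^F\rangle=0\quad\text{unless}\quad F\setminus\{e\}=F'\setminus\{e\}. \tag{4.1}
$$
If $e\notin F$, then $f^F$ and $h^F$ do not depend on $H_e$, so
$$
\langle h^F,Xf^F\rangle=(\mathbb EX)\langle h^F,f^F\rangle,\qquad \|Xf^F\|=\|X\|\,\|f^F\|. \tag{4.2}
$$

Fix a unit vector $\psi\in\mathcal H$. The numbers $\|\psi^F\|^2$ form a probability distribution on edge sets. Its mean size and mean genus are
$$
m:=\sum_F|F|\,\|\psi^F\|^2,\qquad \gamma:=\sum_Fg(F)\,\|\psi^F\|^2 .
$$
The errors that come from adding an edge will be bounded in terms of
$$
S:=\sum_{i\ne j}\ \sum_{F\not\ni ij}\sqrt{s_{ij}}\,\|\psi_i^F\|\Big(\|\psi_i^{F+ij}\|+\|\psi_j^{F+ij}\|\Big),
$$
where $(i,j)$ runs over ordered pairs. We write $S'$ for the same sum restricted to $j\in V(F)$.

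**Lemma 4.1.** *We have $S\le2\sqrt m$ and $S'\le3m\sqrt{\kappa/n}$.*

*Proof.* Summing over the triples $(i,j,F)$ that appear in $S$, we have
$$
\sum s_{ij}\|\psi_i^F\|^2\le1,\qquad \sum\|\psi_j^{F+ij}\|^2=\sum_{j,F'}\deg_{F'}(j)\,\|\psi_j^{F'}\|^2\le m .
$$
In the same way $\sum\|\psi_i^{F+ij}\|^2\le m$. If we restrict to $j\in V(F)$, the first sum is at most $2m\kappa/n$, because $|V(F)|\le2|F|$. Both claims follow by Cauchy–Schwarz. $\square$

### 4.2. The tree argument

**Proposition 4.2.** *For every unit vector $\psi\in\mathcal H$,*
$$
\langle\psi,H\psi\rangle\le2\sqrt{\langle\psi,D\psi\rangle}+\frac{1+\gamma}q+2S'.
$$

*Proof.* For each $F$, choose a spanning tree in every connected component, and mark one edge of each tree. The *parent* of $j\in V(F)$ is its neighbour in the tree in the direction of the marked edge. The two ends of a marked edge are parents of each other. Let $\pi_{ij}(F)=1$ if $i$ is the parent of $j$ in $F$, and $\pi_{ij}(F)=0$ otherwise. Define
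$$
(T\psi)_j:=\sum_{i}\pi_{ij}(H_{ji}\psi_i).
$$
No vertex has two parents. So for fixed $j$, the operators $\pi_{ij}$ are orthogonal projections with mutually orthogonal ranges. Therefore
$$
\|T\psi\|^2=\sum_{i,j}\|\pi_{ij}(H_{ji}\psi_i)\|^2\le\sum_{i,j}\|H_{ji}\psi_i\|^2=\langle\psi,D\psi\rangle. \tag{4.3}
$$

It remains to compare $H$ with $T+T^*$. Since $H$ is Hermitian,
$$
\langle\psi,(H-T-T^*)\psi\rangle=\sum_{i\ne j}\sum_{F,F'}\big(1-\pi_{ij}(F')-\pi_{ji}(F)\big)\,\big\langle\psi_j^{F'},H_{ji}\psi_i^F\big\rangle .
$$
By (4.1), only four kinds of terms occur.

(a) *$F'=F$ and $ij\notin F$.* These terms vanish by (4.2), since $\mathbb EH_{ji}=0$.

(b) *$F'=F$ and $ij\in F$.* The coefficient is $0$ on unmarked tree edges, $-1$ on marked edges, and $1$ on the $g(F)$ edges outside the trees. Each vertex meets at most $1+g(F)$ edges of the last two types. Moreover,
$$
|\langle\psi_j^F,H_{ji}\psi_i^F\rangle|\le\frac{\|\psi_i^F\|^2+\|\psi_j^F\|^2}{2q}.
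$$
So these terms contribute at most $(1+\gamma)/q$ in absolute value.

(c) *$F'=F+ij$ with $ij\notin F$.* The coefficient is $1-\pi_{ij}(F+ij)\in\{0,1\}$. If $j\notin V(F)$, then $i$ is the only neighbour of $j$ in $F+ij$. It is then the parent of $j$, and the coefficient vanishes. By Cauchy–Schwarz and (4.2), the terms with $j\in V(F)$ contribute at most $S'$ in absolute value.

(d) *$F=F'+ij$ with $ij\notin F'$.* These are the complex conjugates of the terms in (c).

The claim follows from these bounds, from $\langle\psi,(T+T^*)\psi\rangle\le2\|T\psi\|$, and from (4.3). $\square$

## 5. Estimate of the largest eigenvalue and proof of Theorems 2.2 and 2.3

Fix $a\ge1/q$ and define
$$
M:=H-D/a,\qquad \theta:=\frac1{q\sqrt K},\qquad w(F):=\mathrm e^{-\theta|F|}K^{-g(F)} .
$$
The definition of $K$ and the inequality $\log K\le\sqrt K$ give
$$
\theta\le\frac1q\le1,\qquad K\sqrt{\kappa/n}=\theta^2,\qquad \theta\le\frac1{q\log K}. \tag{5.1}
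$$
Theorem 2.3 will follow from the next inequality.

**Proposition 5.1.** *For every unit vector $\psi\in\mathcal H$,*
$$
\operatorname{Re}\langle w\psi,Mw^{-1}\psi\rangle\le a+\frac3q+\frac{17}{q\log K}\log\|w^{-1}\psi\| .
$$

### 5.1. Proof of Proposition 5.1

Since $2\sqrt x\le a+x/a$, Proposition 4.2 gives
$$
\langle\psi,M\psi\rangle\le a+\frac{1+\gamma}q+2S'. \tag{5.2}
$$

We next estimate the effect of the weight. The matrix $M$ is a sum of terms that each depend on one entry $H_e$. By (4.1), the quantity $\operatorname{Re}\langle\psi^{F'},M\psi^F\rangle$ vanishes unless $F$ and $F'$ differ in at most one edge. It is also symmetric in $F$ and $F'$. Writing $r=r(F,e):=w(F)/w(F+e)$, we obtain
$$
\operatorname{Re}\langle w\psi,Mw^{-1}\psi\rangle-\langle\psi,M\psi\rangle=\sum_F\sum_{e\notin F}\big(r+r^{-1}-2\big)\operatorname{Re}\langle\psi^{F+e},M\psi^F\rangle . \tag{5.3}
$$
Again by (4.1),
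$$
\langle\psi^{F+e},M\psi^F\rangle=\sum_{(i,j):\,ij=e}\Big(\big\langle\psi_j^{F+e},H_{ji}\psi_i^F\big\rangle-\big\langle\psi_i^{F+e},a^{-1}|H_{ij}|^2\psi_i^F\big\rangle\Big).
$$
We have $a^{-1}|H_{ij}|^2\le|H_{ij}|$. So by (4.2), each summand is bounded in absolute value by the term $(i,j,F)$ of $S$.

There are two cases for the coefficient in (5.3).

- If $g(F+e)=g(F)$, then $r=\mathrm e^\theta$ and $0\le r+r^{-1}-2\le2\theta^2$.
- Otherwise both ends of $e$ lie in $V(F)$. Then $r=\mathrm e^\theta K$ and $0\le r+r^{-1}-2\le3K$.

Hence (5.3) is at most $2\theta^2S+3KS'$. We add (5.2), and use Lemma 4.1, (5.1) and $2\sqrt m\le1+m$:
$$
\begin{aligned}
\operatorname{Re}\langle w\psi,Mw^{-1}\psi\rangle&\le a+\frac{1+\gamma}q+2\theta^2S+5KS'\\
&\le a+\frac{1+\gamma}q+2\theta^2+17\theta^2m\\
&\le a+\frac3q+\frac{17}{q\log K}\big(\theta m+\gamma\log K\big).
\end{aligned}
$$
Finally, Jensen's inequality gives
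$$
\theta m+\gamma\log K=\frac12\sum_F\|\psi^F\|^2\log\big(w(F)^{-2}\big)\le\log\|w^{-1}\psi\|.\qquad\square
$$

### 5.2. Proof of Theorem 2.3

Let $x:=a+(3+t)/q$, and let $P$ be the spectral projection of the random matrix $M$ onto $[x,\infty)$. Multiplication by $P$ is an orthogonal projection of $\mathcal H$ that commutes with $M$. Let $\sigma^2$, with $\sigma\ge0$, be the largest eigenvalue of the positive semidefinite operator $wPw$ on $\mathcal H$.

Regard the standard basis vectors $u_1,\dots,u_n$ of $\mathbb C^n$ as constant elements of $\mathcal H$. They are fixed by $w$, since $w(\emptyset)=1$. Therefore
$$
\mathbb P\big(\lambda_{\max}(M)\ge x\big)\le\mathbb E\operatorname{Tr}P=\sum_{k=1}^n\langle u_k,wPw\,u_k\rangle\le n\sigma^2. \tag{5.4}
$$

We may assume $\sigma>0$. Take a unit vector $\psi$ with $wPw\psi=\sigma^2\psi$, and set $\phi:=Pw\psi$. Then
$$
\|\phi\|=\sigma,\qquad w^{-1}\psi=\sigma^{-2}\phi,\qquad \|w^{-1}\psi\|=\sigma^{-1}.
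$$
Both $\phi$ and $M\phi$ lie in the range of $P$, so
$$
\langle w\psi,Mw^{-1}\psi\rangle=\sigma^{-2}\langle w\psi,M\phi\rangle=\sigma^{-2}\langle\phi,M\phi\rangle\ge x .
$$
Proposition 5.1 now gives $t\log K\le17\log(1/\sigma)$. Hence $\sigma^2\le K^{-2t/17}\le K^{-t/9}$, and (5.4) completes the proof. $\square$

### 5.3. Proof of Corollary 2.4

For $n=1$ we have $\|H\|=R$, so let $n\ge2$. We may assume $q\ge1$: otherwise we apply the result to $qH$, which satisfies Assumption 2.1 with $1$ in place of $q$. We may also assume that the diagonal is zero, since deleting it changes $\|H\|$ by at most $1/q$ and does not increase $R$. By hypothesis, $K\ge n^{\delta/4}>1$.

Set
$$
a:=\sqrt{\mathbb ER^2}\vee q^{-1},\qquad Z:=\max_\pm\lambda_{\max}(\pm H-D/a).
$$
Since $D\preceq R^2$, we have $\|H\|\le Z+R^2/a$. Theorem 2.3, applied to $H$ and to $-H$, gives
$$
\mathbb EZ\le a+\frac3q+\frac1q\int_0^\infty\big(1\wedge2nK^{-t/9}\big)\,dt=a+\frac3q+\frac{9(1+\log 2n)}{q\log K}\le a+\frac C{\delta q}.
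$$
Since $a+\mathbb ER^2/a\le2\sqrt{\mathbb ER^2}+1/q$, we obtain (2.3). $\square$

### 5.4. Proof of Theorem 2.2

Only the row norms remain to be estimated. We use the Efron–Stein inequality [7, Theorem 3.1] in the following form. If $Y$ is a bounded function of finitely many independent variables, and $Y_e$ is any bounded function of all but the $e$-th of them, then $\operatorname{Var}Y\le\sum_e\mathbb E(Y-Y_e)^2$.

**Lemma 5.2.** *Under Assumption 2.1, with $\eta=\sqrt{\log n}/q$, we have for every $t>0$*
$$
\mathbb ER^2\le\frac{\eta^2+\mathrm e^t-1}t,\qquad \operatorname{Var}R\le\frac1{q^2}.
$$

*Proof.* Each $q^2D_{ii}$ is a sum of independent $[0,1]$-valued variables, and its mean is at most $q^2$. The bound $\mathrm e^{ty}\le1+(\mathrm e^t-1)y$ on $[0,1]$ gives $\mathbb E\,\mathrm e^{tq^2D_{ii}}\le\mathrm e^{q^2(\mathrm e^t-1)}$. By Jensen's inequality,
$$
tq^2\,\mathbb ER^2\le\log\sum_i\mathbb E\,\mathrm e^{tq^2D_{ii}}\le\log n+q^2(\mathrm e^t-1).
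$$
This is the first claim.

For the second, let $e$ run over the unordered pairs of indices, including the diagonal ones. Let $R_e\le R$ be the value of $R$ after the entries at $e$ are set to zero. Suppose $R>0$, and let $i$ be a row of norm $R$. If $i\notin e$, then $R_e=R$. If $e=ij$, then
$$
R-R_e\le\frac{R^2-R_e^2}R\le\frac{|H_{ij}|^2}R .
$$
Hence $\sum_e(R-R_e)^2\le R^{-2}\sum_j|H_{ij}|^4\le q^{-2}$. If $R=0$ the sum vanishes. The Efron–Stein inequality gives the second claim. $\square$

We now prove Theorem 2.2. The case $n=1$ is trivial, so let $n\ge2$. Corollary 2.4 with $\delta=1/10$ gives
$$
\mathbb E\|H\|\le2\sqrt{\mathbb ER^2}+\frac Cq. \tag{5.5}
$$

*Proof of (2.1).* Put $b:=\eta/\sqrt{1\vee\log\eta}$. If $\eta\le\mathrm e$, Lemma 5.2 with $t=\eta$ gives $\mathbb ER^2\le1+C\eta=1+Cb$. If $\eta>\mathrm e$, the choice $t=\log\eta$ gives $\mathbb ER^2\le2b^2$. In both cases $\sqrt{\mathbb ER^2}\le1+Cb$.

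If $q\ge1/n$, then $1\vee\log\eta\le2\log n$. Thus $1/q\le\sqrt2\,b$, and (2.1) follows from (5.5).

If $q<1/n$, then $\eta>n\sqrt{\log2}>1$, so $b\ge\sqrt\eta\ge\sqrt n/2$. In this case (2.1) follows from the trivial bound $\mathbb E\|H\|\le(\sum_{i,j}s_{ij})^{1/2}\le\sqrt n$.

*Proof of (2.2).* The assumption $\max_i\sum_js_{ij}=1$ and the variance bound of Lemma 5.2 give
$$
1\le\sqrt{\mathbb ER^2}\le\mathbb ER+\frac1q .
$$
Since $q\ge2$, it follows that $\mathbb ER\ge1/2$. Then (5.5) yields
$$
\mathbb E\|H\|\le2\,\mathbb ER+\frac Cq\le\Big(2+\frac{2C}q\Big)\mathbb ER.\qquad\square
$$
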